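\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\overline{\mathbb{A}}}
\newcommand{\At}{\widetilde{\mathbb{A}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}

\title{Invariant boundaries rotate between two fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be an annular domain in the closed annulus. Besides its circle of prime ends, we attach to $U$ two circles, the circles of right and left fronts, on which the homeomorphisms isotopic to the identity that preserve $U$ act. We prove that the rotation numbers on these two circles are exactly the endpoints of the rotation interval of $\partial U$. Hence the endpoints are quasimorphisms on the stabilizer of $U$. The proof uses no fixed point theory and is valid for cocycles over any ergodic base. It extends to random and quasi--periodically forced systems the theorem of Matsumoto, the backward or forward dichotomy of Hern\'andez--Corbato for accessible points, and the uniqueness of the rotation number on the boundary of an invariant domain of an area--preserving map.
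\end{abstract}

\maketitle

\section{Introduction}

The boundary of an invariant domain of a surface homeomorphism is often far from being a curve. Carath\'eodory's theory of \emph{prime ends} \cite{caratheodory, mather} replaces it by a circle, and since the work of Cartwright and Littlewood \cite{cartwright} the Poincar\'e rotation number $\rho$ of the induced circle map has been the main invariant attached to such a domain. The basic problem of the subject is to decide what the dynamics on an ideal circle says about the true boundary.

We consider domains $U$ of the closed annulus $\A$ that contain the upper boundary circle and are homeomorphic to a half--open annulus. The regions on either side of an essential annular continuum are the typical examples. If $U$ is invariant under a homeomorphism isotopic to the identity with lift $F$, the rotation numbers of the invariant measures on $\partial U$ form a compact interval $[a,b]$, the \emph{rotation interval} of $\partial U$. It carries a good deal of information. When $\partial U$ bounds a circloid, each of its rational points is realized by a periodic orbit in the circloid \cite{barge, koropecki}, and the inequality $a<b$ is tied to positive entropy \cite{pps, passeggital}.

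Three theorems compare $[a,b]$ with $\rho$. Matsumoto \cite{matsumoto}, extending a result of Barge and Gillette \cite{barge}, proved that the prime end rotation numbers of an annular continuum lie in its rotation interval; see \cite{nagoya} for an elementary proof. Hern\'andez--Corbato \cite{corbato} proved that all the accessible points of $\partial U$ have rotation number $\rho$ in backward time, or else all of them do in forward time. Finally, an annular continuum with empty interior that is invariant under an area--preserving map has a single rotation number. This is \cite[Theorem 2.8]{koropecki}, where it is deduced from theorems of Franks and Le Calvez \cite{franks} and of Koropecki, Le Calvez and Nassiri \cite{duke}. Passeggi and Pir\'an \cite{piran} recently obtained the same conclusion for circloids of non--wandering maps.

None of these results computes a non--degenerate interval. For Birkhoff attractors the endpoints are the prime end rotation numbers of the two sides \cite{lecalvez}, but in general prime ends do not determine them, as a spiral already shows (Subsection \ref{subsec:spiral}). A circle that accounts for all the homeomorphisms of a given circloid was found by J\"ager and Koropecki \cite{jager} when the boundary is decomposable, a case in which $a=b$.

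We show that two further circles suffice for every domain. A point of the first one is a \emph{right front}: a limit position of the rightmost ends of longer and longer channels of $U$ in the universal cover. Left fronts form the second one. As usual, we work with the lines that cover the circles.

\begin{theorem}\label{thm:fronts}
To every domain $U$ one can attach two ordered lines $\LL^+(U)$ and $\LL^-(U)$, each with a deck translation. Every lift $F$ of a homeomorphism of $\A$ that is isotopic to the identity and sends $U$ to $U'$ induces increasing bijections $\LL^\pm(U)\to\LL^\pm(U')$, which commute with the translations and respect composition.

If $U'=U$ and $\varphi^\pm(F)$ denote the rotation numbers of $F$ on $\LL^\pm(U)$, then the rotation interval of $\partial U$ is the closed interval with endpoints $\varphi^-(F)$ and $\varphi^+(F)$.
\end{theorem}

The lines depend on $U$ alone. The theorem therefore relates the rotation intervals of different maps that share an invariant domain.

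\begin{corollary}\label{cor:groups}
On the group of lifts that preserve a domain $U$:
\begin{enumerate}
\item $|\varphi^\pm(FG)-\varphi^\pm(F)-\varphi^\pm(G)|\le 1$, and $\varphi^\pm$ are homomorphisms on every amenable subgroup. In particular, if $F$ and $G$ commute, the rotation interval of $F^jG^k$ on $\partial U$ has endpoints $j\varphi^\pm(F)+k\varphi^\pm(G)$.
\item The rotation interval of $\partial U$ depends continuously on $F$ in the uniform topology.
\item The rotation interval of $\partial U$ is a point if the annulus map is conjugate to its inverse by a homeomorphism of $\A$ that preserves $U$.
\end{enumerate}
\end{corollary}

Periodic orbits, free disks and Brouwer theory, which are the usual tools in this area, are not available when the map changes at every step, as it does in random and quasi--periodically forced systems. Our proof does not need them, and we give it for an arbitrary cocycle $F_\omega\colon U_\omega\to U_{\theta\omega}$ over an ergodic base. The numbers $\rho$ and $\varphi^\pm$ are then fibered rotation numbers, in the spirit of \cite{herman}. The statement involves the \emph{depths} $D^+(z)$ and $D^-(z)$ of a point $z\in U$. They measure how far to the right and to the left one is forced to travel inside $U$ in order to reach $z$. Precise definitions are in Sections \ref{sec:setting} and \ref{sec:depth}.

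\begin{theorem}\label{thm:main}
Consider a cocycle with invariant domains $U_\omega$ and let $[a,b]$ be the rotation interval of their boundaries. The fibered rotation numbers $\rho$, $\varphi^+$, $\varphi^-$ exist, and
\[
\{a,b\}=\{\varphi^-,\varphi^+\},\qquad a\le\rho\le b .
\]
Moreover, the following holds for almost every $\omega$.
\begin{enumerate}
\item If $\varphi^-=\varphi^+$, all the points of $\partial U_\omega$ have backward and forward rotation number $\rho$, with uniform convergence.
\item If $\varphi^-<\varphi^+$, every accessible point of $\partial U_\omega$ has backward rotation number $\rho$, and for all $z$ in a non--empty open subset of $U_\omega$
\[
\lim_{n\to+\infty}\frac{D^+(F^n_\omega z)}{n}=b-\rho,\qquad
\lim_{n\to+\infty}\frac{D^-(F^n_\omega z)}{n}=\rho-a .
\]
\item If $\varphi^->\varphi^+$, the inverse cocycle is in case (2). In particular, every accessible point of $\partial U_\omega$ has forward rotation number $\rho$.
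\end{enumerate}
\end{theorem}

Thus the length of the rotation interval is the speed at which points sink into the channels of $U$, and the order of the two fronts selects the direction of time in the dichotomy of \cite{corbato}. That paper also treats relatively compact semi--orbits in non--compact annuli, which we do not consider. Since sinking is incompatible with recurrence, the barriers of a forced conservative system have a rotation number, however wild they are.

\begin{corollary}\label{cor:area}
If the maps of the cocycle preserve area then $a=b=\rho$. If $K_\omega\subset\operatorname{int}\A$ is a measurable invariant family of essential annular continua with empty interior for such a cocycle, then its two fibered prime end rotation numbers coincide and, for almost every $\omega$, every point of $K_\omega$ has that rotation number.
\end{corollary}

Section \ref{sec:depth} introduces a coordinate on the prime end closure and the depth functions. The circles of fronts are built in Section \ref{sec:fronts}. Section \ref{sec:walls} contains the central estimate, Proposition \ref{prop:estimate}, which bounds the displacement of any boundary point, accessible or not, by the depths of finitely many orbits of $U$. Theorems \ref{thm:fronts} and \ref{thm:main} are proved in Section \ref{sec:proof} and the corollaries in Section \ref{sec:corollaries}. We borrow from \cite{corbato} the lead lines and the use of their optimal horizontal range.

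\section{Setting}\label{sec:setting}

Let $\A=\R/\Z\times[0,1]$ and let $\At=\R\times[0,1]$ be its universal cover, with first coordinate $x$ and deck translation $T$. We call $\R\times\{1\}$ the \emph{top}. The \emph{width} of a set $K\subset\At$ is the diameter of $x(K)$. Denote by $\GG$ the group of lifts of homeomorphisms of $\A$ isotopic to the identity. For $F\in\GG$ put $u_F=x\circ F-x$ and $\|F\|=\max|u_F|$.

A \emph{domain} is a connected set $U=\A\setminus X$, where $X$ is a continuum that contains the lower boundary circle and misses the upper one. We write $Y=\partial U=\overline U\setminus U$, and $\Ut,\Xt,\Yt$ for the preimages in $\At$. The notation $F\colon U\to U'$ means that $F\in\GG$ and $F(\Ut)=\Ut'$.

\begin{definition}
Let $\theta$ be an invertible ergodic measure--preserving map of a probability space $(\Omega,\PP)$. A \emph{cocycle with invariant domains} is a family $F_\omega\colon U_\omega\to U_{\theta\omega}$ such that $\omega\mapsto F_\omega$ and $\omega\mapsto X_\omega$ are measurable, for the uniform and Hausdorff metrics, and $\int\|F_\omega\|\,d\PP<\infty$.
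\end{definition}

For $n\ge 1$ set $F^n_\omega=F_{\theta^{n-1}\omega}\circ\dots\circ F_\omega$ and $F^{-n}_\omega=(F^n_{\theta^{-n}\omega})^{-1}$. The maps $F^{-1}_\omega$ form the \emph{inverse cocycle}, over $\theta^{-1}$. The forward and backward rotation numbers of $p$ are the limits of $x(F^n_\omega p)/n$ as $n\to+\infty$ and $n\to-\infty$. By the subadditive ergodic theorem \cite{kingman}, the limits
\[
a=\lim_{n\to+\infty}\frac1n\min_{\Yt_\omega}u_{F^n_\omega},\qquad
b=\lim_{n\to+\infty}\frac1n\max_{\Yt_\omega}u_{F^n_\omega}
\]
exist almost surely and in $L^1$ and are constant. They define the rotation interval $[a,b]$. When $\Omega$ is a point this is the usual notion.

The reflection $(x,y)\mapsto(-x,y)$ exchanges the objects labelled $+$ and $-$ below, so we usually treat only one sign.

\section{Prime ends and depth}\label{sec:depth}

We use the following classical facts; see \cite{mather} and \cite[Section 3]{corbato}. The prime end compactification of $U$ is a closed annulus. Its universal cover is a band $\Ut\sqcup\LL(U)$ bounded by the top and by the line of prime ends $\LL(U)$, which we order so that $\e\prec T\e$. Every $F\colon U\to U'$ extends to a homeomorphism of the bands, still denoted $F$. A \emph{lead line} is an arc that starts at the top, ends at a point of $\Xt$, and otherwise lies in $\Ut$ below the top. Its landing point is said to be \emph{accessible}. In the band a lead line converges to a prime end, and different landing points give different prime ends.

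\subsection{The root coordinate}

For $s\in\R$ let $\lambda_s$ be the vertical lead line issued from $(s,1)$ and let $v(s)$ be its prime end. The $\lambda_s$ are pairwise disjoint arcs across the band, each has a left and a right side, and $T\lambda_s=\lambda_{s+1}$.

\begin{definition}
The \emph{root} of a point $z$ of the band is the number $c(z)$ such that $z$ is strictly to the right of $\lambda_s$ for all $s<c(z)$ and strictly to its left for all $s>c(z)$.
\end{definition}

The sets $\{c<s\}$ and $\{c>s\}$ are unions of open sides, so $c$ is continuous. It equals $s$ on $\lambda_s$, it is non--decreasing on $\LL(U)$, and $c\circ T=c+1$. For $F\colon U\to U'$ define
\[
t(F)=\max_{\LL(U)}\,(c\circ F-c).
\]
A \emph{path to} $z\in\Ut$ always means a path in $\Ut$ from the top to $z$. It is \emph{direct} if it is an arc (possibly trivial) that meets the top only at its origin and on which $|c-c(z)|\le1/4$.

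\begin{lemma}\label{lem:root}
\begin{enumerate}
\item If $K\subset\Ut$ is connected and $s$ is interior to $c(K)$, then $K$ meets $\lambda_s$. Hence the diameter of $c(K)$ is at most the width of $K$.
\item If $\gamma$ is a path to $z$ and $0<\eta\le1/4$, then $\gamma\cup\lambda_{c(z)-\eta}\cup\lambda_{c(z)+\eta}$ contains a direct path to $z$ on which $|c-c(z)|\le\eta$.
\item $|c\circ F-c|\le\|F\|$ on the band, and $t(F)-1\le c\circ F-c\le t(F)$ on $\LL(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $K$ has points on both sides of $\lambda_s$. For (2), if $\gamma$ meets one of the two lead lines, replace the part of $\gamma$ before its last intersection with them by a vertical segment. The resulting path lies between the two lead lines, and we extract an arc from its part after the last visit to the top.

If $s'>s+\|F\|$, then $F(\lambda_s)$ misses the vertical lead line of $U'$ at $s'$ and lies to its left. This gives $c\circ F\le c+\|F\|$, and the lower bound is symmetric. Given $\e,\e'\in\LL(U)$, translate $\e'$ so that $\e\preceq\e'\prec T\e$. Both $c(\e')-c(\e)$ and $c(F\e')-c(F\e)$ then lie in $[0,1]$, so the oscillation of $c\circ F-c$ on $\LL(U)$ is at most $1$.
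\end{proof}

Points that approach $X$ leave every compact subset of $U$ and so approach the circle of prime ends. Therefore
\begin{equation}\label{eq:near}
t(F)-1\le\liminf\,\bigl(c(Fz)-c(z)\bigr)\le\limsup\,\bigl(c(Fz)-c(z)\bigr)=t(F)
\quad\text{as }\operatorname{dist}(z,\Xt)\to0 .
\end{equation}

\subsection{Depth}

Let $\HH=\{x\circ G: G\in\GG\}$ be the set of angular coordinates on $\At$. It is separable in the uniform metric and stable under the addition of constants. For $h\in\HH$ and $z\in\Ut$ put
\[
m_h(z)=\inf_\gamma\,\max_\gamma h,\qquad m^+(z)=m_x(z),\qquad m^-(z)=\sup_\gamma\,\min_\gamma x,
\]
where $\gamma$ runs over the paths to $z$. These functions are continuous, and $|m_h-m_{h'}|\le\max|h-h'|$. For $F\colon U\to U'$ we have $m^+(Fz)=m_{x\circ F}(z)$. A path to $z$ inside $\{x<s\}$ stays to the left of $\lambda_s$, so $m^-\le c\le m^+$. By Lemma \ref{lem:root}(2), direct paths suffice to compute $m^\pm$.

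\begin{definition}
The right and left \emph{depths} are $D^+=m^+-c$ and $D^-=c-m^-$.
\end{definition}

The depths are non--negative, continuous and $T$--invariant, and they vanish on the top. In particular, points of large depth are close to $\Yt$. We also have
\begin{equation}\label{eq:depth}
-D^-\le x-c\le D^+,\qquad |D^\pm\circ F-D^\pm|\le2\|F\| .
\end{equation}

The next lemma is a static form of the winding number obstruction in \cite[Sections 4 and 7]{corbato}.

\begin{lemma}\label{lem:nested}
If $D^+(z)>D^+(z')+2$ then $D^-(z)\ge D^-(z')-2$.
\end{lemma}

\begin{proof}
Translate $z$ so that $1\le c(z')-c(z)<2$. Then $m^+(z')<m^+(z)$, and there are $B<m^+(z)$ and a direct path $\gamma'$ to $z'$ inside $\{x<B\}$. Any direct path $\gamma$ to $z$ is disjoint from $\gamma'$, starts to its left and reaches $\{x=B\}$. Up to its first point on that line, $\gamma$ cuts off a bounded region of the half--strip $\{x\le B\}$. This region contains $\gamma'$ and lies in $\{x\ge\min_\gamma x\}$. Hence $m^-(z')\ge m^-(z)$, which gives the result.
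\end{proof}

\subsection{A spiral}\label{subsec:spiral}

On $\{1/2<y\le3/4\}$ use the coordinate $s\ge0$ given by $y=1/2+e^{-s}/4$, and let $\Xt=\{y\le1/2\}\cup\{x-s\in\Z\}$. Given $\beta\in\R$, take a homeomorphism $g$ of $[0,\infty)$ with $g(s)=s+\beta$ for large $s$. Put $F(x,s)=(x+g(s)-s,g(s))$, extended by the identity above and by the translation by $\beta$ below. Then $\rho=0$ and the rotation interval has endpoints $0$ and $\beta$. Up to bounded errors, $c=x-s$, $D^+=s$ and $D^-=0$ in the channel. The number $\beta$ is invisible on the prime ends, but it is the increment of $m^+$ at deep points. We now show that such an increment is well defined, up to a universal error, in every domain.

\section{Circles of fronts}\label{sec:fronts}

For $h\in\HH$ let $\Lambda(h)=\{z\in\Ut: m_h(z)<0\}$, the set of points that can be reached inside $\{h<0\}$. We compare these sets only at very negative roots. For $A,B\subset\Ut$, write $A\subset_\infty B$ if $A\cap\{c<s\}\subset B$ for some $s$.

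\begin{lemma}\label{lem:compare}
Let $h,h'\in\HH$. Either $\Lambda(h)\subset_\infty\Lambda(h')$, or $\Lambda(h'+\eps)\subset_\infty\Lambda(h)$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Each element of $\HH$ is at bounded distance from $x$, so it is negative on $\lambda_s$ when $s$ is very negative. By Lemma \ref{lem:root}(2), a point of $\Lambda(h)$ with very negative root is reached by a direct path in $\{h<0\}$, and similarly for $h'+\eps$.

Suppose that the first alternative fails. There are $z_i\in\Lambda(h)\setminus\Lambda(h')$ with $c(z_i)\to-\infty$, and direct paths $\gamma_i\subset\{h<0\}$ to $z_i$. Each $\gamma_i$ contains a point $w_i$ of the compact set $\{h\le0,\ h'\ge0\}$. The set $P=\{h\le0\}$ is a topological half--strip. Fix $\eps>0$. After passing to a subsequence, all the $w_i$ lie in a connected subset $B$ of $P$ on which $h'>-\eps$.

Let $z\in\Lambda(h'+\eps)$ have a very negative root, in particular $c(z)<c(z_1)-1$, and let $\gamma\subset\{h'<-\eps\}$ be a direct path to $z$. Choose $j$ with $c(z_j)<c(z)-1$. The paths $\gamma_j,\gamma,\gamma_1$ are disjoint and start on the top in this order. If $z\notin\Lambda(h)$, then $\gamma$ reaches $\{h=0\}$, and its initial subarc up to that line separates $\gamma_j$ from $\gamma_1$ in $P$. This subarc must meet $B$, which is impossible. So $z\in\Lambda(h)$.
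\end{proof}

By \eqref{eq:depth}, whether $D^+$ is bounded does not change under a map $F\colon U\to U'$. If $D^\pm$ is unbounded, set
\[
t^\pm(F)=\limsup_{D^\pm(z)\to\infty}\bigl(m^\pm(Fz)-m^\pm(z)\bigr).
\]
If $D^\pm$ is bounded, set $t^\pm(F)=t(F)$.

\begin{proposition}\label{prop:increment}
Suppose that $D^+$ is unbounded. Then
\begin{enumerate}
\item $\liminf_{D^+(z)\to\infty}\bigl(m^+(Fz)-m^+(z)\bigr)\ge t^+(F)-2$,
\item $\min_{\Yt}u_F\le t^+(F)\le\max_{\Yt}u_F$.
\end{enumerate}
The same holds for the sign $-$.
\end{proposition}

\begin{proof}
(1) Let $\eps>0$ and $h'=x\circ F-t^+(F)+1+\eps$. Take a sequence $z_i$ that realizes the upper limit, translated so that $-1\le m^+(z_i)<0$. Then $c(z_i)\to-\infty$ and $z_i\in\Lambda(x)\setminus\Lambda(h')$ for large $i$. By Lemma \ref{lem:compare}, $\Lambda(h'+\eps)\subset_\infty\Lambda(x)$. Now let $D^+(z)$ be large and translate $z$ so that $0\le m^+(z)<1$. Its root is very negative and $z\notin\Lambda(x)$, so $m^+(Fz)\ge t^+(F)-1-2\eps$. This proves (1).

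(2) Let $\eps>0$ and let $\gamma$ be a direct path to $z$ in $\{x<m^+(z)+\eps\}$. If $w\in\gamma$ and $x(w)\ge m^+(z)-2\|F\|$, then $D^+(w)\ge D^+(z)-2\|F\|-1$. When $D^+(z)$ is large such a point is close to $\Yt$, so $u_F(w)\le\max_{\Yt}u_F+\eps$. The other points of $\gamma$ satisfy $x(Fw)\le m^+(z)-\|F\|$. Thus $m^+(Fz)\le m^+(z)+\max_{\Yt}u_F+2\eps$, which is the upper bound. The lower bound follows from it and from $t^+(F)\ge-t^+(F^{-1})$.
\end{proof}

A homeomorphism sends deep points to deep points. Hence each of the functions $\tau=t,t^+,t^-$ satisfies
\begin{equation}\label{eq:additive}
|\tau(F)|\le\|F\|,\qquad \tau(F)+\tau(G)-2\le\tau(GF)\le\tau(F)+\tau(G).
\end{equation}

Let us build the line on which $t^+$ is a displacement. If $D^+$ is bounded, put $\LL^+(U)=\LL(U)$ and $v^+=v$. Otherwise, for $h,h'\in\HH$ write $h\preceq h'$ when
\[
\text{for every $\eps>0$ there is $\eps'>0$ such that }\ \Lambda(h+\eps)\subset_\infty\Lambda(h'+\eps').
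\]
This relation is reflexive and transitive. Identify $h$ and $h'$ if $h\preceq h'\preceq h$, let $\LL^+(U)$ be the Dedekind completion of the quotient, and let $v^+(s)$ be the class of $x-s$. The line $\LL^-(U)$ and its points $v^-(s)$ are obtained by reflection. We call $\LL^\pm(U)$ the \emph{lines of right and left fronts}.

\begin{proposition}\label{prop:line}
$\LL^\pm(U)$ is order isomorphic to $\R$. Maps $F\colon U\to U'$ induce increasing bijections $\LL^\pm(U)\to\LL^\pm(U')$, compatibly with composition. The function $v^\pm$ is increasing and unbounded in both directions, $Tv^\pm(s)=v^\pm(s+1)$, and
\[
v^\pm(t^\pm(F)-6)\preceq Fv^\pm(0)\preceq v^\pm(t^\pm(F)+6).
\]
The same inequalities hold for $v$ and $t$ on $\LL(U)$.
\end{proposition}

\begin{proof}
For $\LL(U)$ the inequalities follow from Lemma \ref{lem:root}(3). So we assume that $D^+$ is unbounded, and check three properties.

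(a) \emph{If $h\ge h'$ everywhere then $h\preceq h'$.} This is clear.

(b) \emph{If $h\not\preceq h'$ then $h'\preceq h+\eps$ for some $\eps>0$.} Indeed, for some $\eps$ and all $\eps'$ we have $\Lambda(h+2\eps)\not\subset_\infty\Lambda(h'+\eps')$. Lemma \ref{lem:compare} gives $\Lambda(h'+2\eps')\subset_\infty\Lambda(h+2\eps)$ for all $\eps'$.

(c) \emph{$h\not\preceq h+\eps$ for $\eps>0$.} Since $D^+$ is unbounded, there are points with $m_h\ge0$ and arbitrarily negative root. Along a direct path to such a point the continuous function $m_h$ takes the value $-\eps$. So $\Lambda(h+\eps/2)\not\subset_\infty\Lambda(h+\eps)$.

By (a) and (b) the order is total. If $h'\prec h$ and $\eps$ is as in (b), then by (a) and (c) every element of $\HH$ within $\eps/4$ of $h+\eps/2$ lies strictly between $h'$ and $h$. Thus the order is dense and has a countable dense subset. The classes $v^+(s)$ are strictly increasing and every class lies between two of them. By Cantor's characterization of the real line, the completion is isomorphic to $\R$.

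We let $F$ act by $h\mapsto h\circ F^{-1}$. We have $\Lambda(h\circ F^{-1})=F\Lambda(h)$, and $F$ changes roots by a bounded amount, so this is an order isomorphism. It extends to the completions. The map $T$ acts by $h\mapsto h-1$.

Write $\tau=t^+(F)$. By Proposition \ref{prop:increment} there is $R$ such that $\tau-3<m^+(Fz)-m^+(z)<\tau+1$ when $D^+(z)>R$. On $\{D^+\le R\}$ both $m^+(z)$ and $m^+(Fz)$ tend to $-\infty$ with $c(z)$. Hence
\[
\Lambda(x-\tau+3)\subset_\infty F\Lambda(x)\subset_\infty\Lambda(x-\tau-1).
\]
As $\Lambda(h)\subset_\infty\Lambda(h')$ implies $h\preceq h'-1$, we get $v^+(\tau-4)\preceq Fv^+(0)\preceq v^+(\tau+2)$. Reflection exchanges upper and lower limits, which differ by at most $2$, so the stated bounds hold for both signs.
\end{proof}

\section{Walls}\label{sec:walls}

An inaccessible point of $\Yt$ has no root. We shall give it an approximate one by looking from it at a finite family of points of $U$ that travel with the dynamics. Fix a domain $U$ and a finite union $E\subset\Ut$ of $T$--orbits.

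\begin{definition}
A set $S\subset\At$ \emph{blocks} $z\in\Ut$ if it meets every path to $z$. A \emph{wall} of a continuum $K\subset\At$ is a component of $K\cap\Ut$ that blocks some point of $E$.
\end{definition}

Two remarks will be used repeatedly. First, if $S\subset\Ut$ blocks $z$ then $c(z)$ is in the closure of $c(S)$, by Lemma \ref{lem:root}(2). Second, if a closed subset of $\Ut$ blocks $z$ then one of its components does. Indeed, $\Ut\cup(\R\times(1,\infty))$ is homeomorphic to the plane, and a closed set that does not contain $z$ blocks it exactly when it separates $z$ from the added half--plane. Two points of the plane that are separated by a closed set are separated by one of its components \cite[Theorem V.14.3]{newman}.

\begin{lemma}\label{lem:twowalls}
Let $K$ be a continuum of width at most $w$ whose only walls are $P$ and $P'$, possibly equal. Then $\operatorname{diam}c(P\cup P')\le7w+10$.
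\end{lemma}

\begin{proof}
Let $P,P'$ block $z,z'\in E$, with roots $s\le s'$. By Lemma \ref{lem:root}(1) and the remarks above, $|c-s|\le w$ on $P$, $|c-s'|\le w$ on $P'$, and every point of $E$ blocked by $K$ has its root within $w$ of $s$ or of $s'$. Let $k$ be the integer with $w+1\le k<w+2$. It suffices to show that $s'-s\le5k$. Suppose not, and put $j=3k$. Then $K$ blocks none of the points $T^{\pm j}z$, $T^{\pm j}z'$. Equivalently, neither $T^jK$ nor $T^{-j}K$ blocks $z$ or $z'$.

\smallskip
\noindent\emph{Claim:} The set $S=(T^jK\cup T^{-j}K\cup\lambda_{s-k}\cup\lambda_{s+k})\cap\Ut$ does not block $z$.
\smallskip

We examine its components. One that contains neither lead line lies in one of the disjoint sets $T^{\pm j}K$, so it does not block $z$. On the component of $\lambda_{s-k}$ we have $c\le s-k+w$. Otherwise, by Lemma \ref{lem:root}(1), it would meet $\lambda_r$ for all $r$ in a subinterval of $(s-k,s+k)$ longer than $w$. This subinterval would be covered by $x(T^jK)$ and $x(T^{-j}K)$, which are disjoint closed intervals of length at most $w$, and that is impossible. So this component misses the direct paths to $z$, and so does the component of $\lambda_{s+k}$. The claim follows.

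\smallskip
Thus there is a path $\gamma$ to $z$ that avoids $T^{\pm j}K$ and on which $|c-s|\le k$. Likewise there is a path $\gamma'$ to $z'$ that avoids $T^{\pm j}K$ and on which $|c-s'|\le k$. Both meet $K$, so $M=\gamma\cup K\cup\gamma'$ is a continuum. The ranges of $c$ on $\gamma,T^j\gamma,\gamma',T^j\gamma'$ are disjoint and come in this order. It follows that $M\cap T^jM=\emptyset$, and that the origins of the four paths alternate on the top between $M$ and $T^jM$. Two disjoint continua in a strip cannot do this.
\end{proof}

Fix $p\in\Xt$ and let $B\subset\At$ be the image of a path, containing $p$ and a point of $E$. Then $B$ has a wall. It has only finitely many. To see this, fix a path to one point of each orbit in $E$. The translates of these paths meet every wall and intersect $B$ in a compact subset of $B\cap\Ut$, while the components of $B\cap\Ut$ are open in $B$ by local connectedness.

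\begin{definition}
A wall $P$ of $B$ is \emph{exposed} if some path in $B$ from $p$ to $\overline P$ meets no wall of $B$.
\end{definition}

Exposed walls exist. Follow any path in $B$ from $p$ to a wall, and stop it when it first touches the closure of a wall. The stopped path meets no wall, because walls are open in $B$ and do not contain $p$.

\begin{lemma}\label{lem:exposed}
Let $\alpha,\alpha'$ be paths in $\At$ from $p$ to points of $E$, with exposed walls $Q,Q'$. If $\alpha\cup\alpha'$ has width at most $w$, then $\operatorname{diam}c(Q\cup Q')\le21w+30$.
\end{lemma}

\begin{proof}
Let $B=\alpha\cup\alpha'$. Let $\xi\subset\alpha$ be a path from $p$ to $\overline Q$ that misses the walls of $\alpha$. Since $Q$ lies in a wall of $B$, an initial part $\xi_0$ of $\xi$ misses the walls of $B$ and ends in the closure of one of them, say $P$. Define $\xi',\xi'_0,P'$ in the same way from $Q'$.

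The walls of the continuum $\overline P\cup\xi_0\cup\xi'_0\cup\overline{P'}$ lie in walls of $B$, so they are $P$ and $P'$. Next, consider $K=\overline P\cup\xi\cup\overline Q$. A component of $K\cap\Ut$ that contains neither $P$ nor $Q$ lies in $\xi$, hence in a component of $\alpha\cap\Ut$ that is not a wall. So the walls of $K$ are the components that contain $P$ and $Q$. The same applies to $\overline{P'}\cup\xi'\cup\overline{Q'}$. Three applications of Lemma \ref{lem:twowalls} finish the proof.
\end{proof}

We come to the central estimate. Its point is that a good step produces an error bounded by a universal constant, no matter how large the map is.

\begin{proposition}\label{prop:estimate}
Let $G_i\colon U_i\to U_{i+1}$ for $0\le i<N$. Let $p_0\in\Yt_0$, let $E_0\subset\Ut_0$ be a finite union of $T$--orbits, and put $p_{i+1}=G_ip_i$, $E_{i+1}=G_iE_i$. Call $i$ \emph{good} if for some $z\in E_i$ the straight segment $[p_i,z]$ and its image under $G_i$ have width at most $1$. Then $\Delta=x(p_N)-x(p_0)-\sum_it(G_i)$ satisfies
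\[
\Delta\le\max_{E_N}D^++\max_{E_0}D^-+104N+44\sum_{i\text{ not good}}\|G_i\| ,
\]
and $-\Delta$ satisfies the same bound with $D^+$ and $D^-$ exchanged. Empty maxima are $0$.
\end{proposition}

\begin{proof}
Let $\sigma_i$ be the vertical segment from $p_i$ to the top. Add to the sets $E_0,\dots,E_N$ the upper endpoints of all the $\sigma_i$, together with their translates, images and preimages. These points stay on the top, where the depths vanish.

Choose an exposed wall $P_i$ of $\sigma_i$. By Lemma \ref{lem:root}(1), $c$ takes a constant value $\ell_i$ on $P_i$. If $P_i$ blocks $z\in E_i$, then $c(z)=\ell_i$ and $m^-(z)\le x(p_i)\le m^+(z)$. Hence
\begin{equation}\label{eq:label}
-\max_{E_i}D^-\le x(p_i)-\ell_i\le\max_{E_i}D^+ .
\end{equation}

The map $G_i$ sends walls to walls and exposed walls to exposed walls. The set $G_i\sigma_i\cup\sigma_{i+1}$ has width at most $2\|G_i\|$. By Lemma \ref{lem:exposed}, $|c(G_iw)-\ell_{i+1}|\le42\|G_i\|+30$ for $w\in P_i$. With Lemma \ref{lem:root}(3) this gives, for every $i$,
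\[
|\ell_{i+1}-\ell_i-t(G_i)|\le44\|G_i\|+30 .
\]

Suppose that $i$ is good, and let $Q$ be an exposed wall of $\alpha=[p_i,z]$. Since $p_i\in\Xt_i$, the closure of $Q$ meets $\Xt_i$. By \eqref{eq:near}, some $w\in Q$ satisfies $|c(G_iw)-c(w)-t(G_i)|\le2$. Lemma \ref{lem:exposed}, applied to the pairs $\sigma_i,\alpha$ and $\sigma_{i+1},G_i\alpha$, gives $|c(w)-\ell_i|\le51$ and $|c(G_iw)-\ell_{i+1}|\le51$. So
\[
|\ell_{i+1}-\ell_i-t(G_i)|\le104 .
\]
Add these inequalities over $i$ and use \eqref{eq:label} at times $0$ and $N$.
\end{proof}

\section{Rotation of the boundary}\label{sec:proof}

Fix a cocycle with invariant domains. The functions $c$ and $m^\pm$ are continuous in $z$, and they are Borel in $X$ because they can be computed from countably many polygonal paths. The quantities below are obtained from them by suprema over countable dense sets and by limits (for $t$, use \eqref{eq:near}), so they are measurable in $\omega$. By ergodicity, each of $D^\pm$ is either almost surely bounded on $U_\omega$ or almost surely unbounded.

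By \eqref{eq:additive} and the subadditive ergodic theorem, there are constants such that
\[
t(F^n_\omega)/n\to\rho,\qquad t^\pm(F^n_\omega)/n\to\varphi^\pm
\]
almost surely and in $L^1$. By Proposition \ref{prop:line}, these are the fibered rotation numbers of the induced cocycles on $\LL$ and $\LL^\pm$, measured against the marks $v$ and $v^\pm$. When $\Omega$ is a point they are the Poincar\'e rotation numbers. Put
\[
\beta^+=\varphi^+-\rho,\qquad\beta^-=\rho-\varphi^- .
\]
By \eqref{eq:additive}, all five numbers change sign when we pass to the inverse cocycle. We write $[r]_+=\max\{r,0\}$.

\subsection{Long blocks}

For $G\colon U\to U'$ put $\beta^+(G)=t^+(G)-t(G)$ and $\beta^-(G)=t(G)-t^-(G)$. Let $\delta(G)$ be the largest number of the form $1/k$, with $k$ a positive integer, such that $G$ sends sets of diameter at most $1/k$ to sets of width at most $1$. Let $R(G)$ be the least positive integer $R\ge\|G\|$ with the following two properties.
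\begin{itemize}
\item For each sign, $|D^\pm(Gz)-D^\pm(z)-\beta^\pm(G)|\le3$ whenever $D^\pm(z)>R$.
\item Every point of $\Yt$ is at distance less than $\delta(G)$ from a point of $\Ut$ whose two depths are less than $R$.
\end{itemize}
The first property holds for large $R$ by \eqref{eq:near} and Proposition \ref{prop:increment}(1); it becomes vacuous if the depth is bounded. The second holds for large $R$ by compactness of $Y$.

Given positive integers $n$ and $R$, write $G_\omega=F^n_\omega$ and define the error
\[
e(\omega)=1+|t(G_\omega)-n\rho|+\sum_\pm|\beta^\pm(G_\omega)-n\beta^\pm|+\|G_\omega\|\,\mathbf 1_{\{R(G_\omega)>R\}} .
\]
Taking first $n$ and then $R$ large makes $\frac1n\int e\,d\PP$ as small as we wish. Put $S_N(\omega)=\sum_{i<N}e(\theta^{ni}\omega)$. By Birkhoff's theorem $S_N/(Nn)$ converges almost surely to a function $\bar e_{n,R}\ge0$ with integral $\frac1n\int e\,d\PP$. Consequently
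\begin{equation}\label{eq:small}
\inf_{n,R}\bar e_{n,R}(\omega)=0\quad\text{for almost every }\omega .
\end{equation}

Let $(D,\beta)$ stand for $(D^+,\beta^+)$ or $(D^-,\beta^-)$. Every $z\in\Ut_\omega$ satisfies
\begin{equation}\label{eq:step}
|D(G_\omega z)-D(z)-n\beta|\le4e(\omega)\qquad\text{or}\qquad\max\{D(z),D(G_\omega z)\}\le3R .
\end{equation}
Indeed, if $R(G_\omega)>R$ the first alternative follows from \eqref{eq:depth} and $|\beta^\pm(G_\omega)|\le2\|G_\omega\|$. If $R(G_\omega)\le R$, the first holds when $D(z)>R$ and the second when $D(z)\le R$.

Let $z_i=F^{ni}_\omega z$ and $0\le i\le N$. Looking at the last step after time $i$, or the first step before time $i$, at which the second alternative occurs, we obtain
\begin{equation}\label{eq:growth}
\begin{aligned}
D(z_N)&\le\max\{D(z_i),3R\}+Nn[\beta]_++4S_N,\\
D(z_0)&\le\max\{D(z_i),3R\}+Nn[-\beta]_++4S_N .
\end{aligned}
\end{equation}

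\begin{lemma}\label{lem:drift}
For almost every $\omega$:
\begin{enumerate}
\item For every $r>0$, $\ \limsup_{k\to+\infty}\frac1k\sup\{D(F^k_\omega z): D(z)\le r\}\le[\beta]_+$.
\item If $\beta>0$, then $D$ is unbounded and $D(F^k_\omega z)/k\to\beta$ whenever $D(z)$ is large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
Almost surely $\|F_{\theta^k\omega}\|=o(k)$, so by \eqref{eq:depth} we may restrict $k$ to the multiples of any fixed $n$. Then (1) follows from \eqref{eq:growth} and \eqref{eq:small}.

Let $\beta>0$. The depth is unbounded, since otherwise $\beta=0$ by definition. Choose $n,R$ with $4\bar e_{n,R}(\omega)<\beta$. The sequence $Nn\beta-4S_N$ grows linearly, so it has a lower bound $-M\le0$. If $D(z)>3R+M$, induction on \eqref{eq:step} gives $D(z_N)\ge D(z)+Nn\beta-4S_N>3R$ for all $N$. Thus $D(F^k_\omega z)\to\infty$. For any other pair $n,R$, the first alternative of \eqref{eq:step} then holds along this orbit from some time on, and \eqref{eq:small} gives the limit.
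\end{proof}

\begin{lemma}\label{lem:signs}
$\beta^+\beta^-\ge0$.
\end{lemma}

\begin{proof}
Suppose that $\beta^+>0>\beta^-$; the other case reduces to this one by inversion. Apply Lemma \ref{lem:drift} to the cocycle and to its inverse. Taking the first suitable points in a fixed dense sequence of $\At$, we find measurable $z(\omega),z'(\omega)\in\Ut_\omega$ such that, almost surely,
\[
\tfrac1k(D^+,D^-)\bigl(F^k_\omega z(\omega)\bigr)\to(\beta^+,0),\qquad
\tfrac1k(D^+,D^-)\bigl(F^{-k}_\omega z'(\omega)\bigr)\to(0,-\beta^-).
\]
The points $F^k_{\theta^{-k}\omega}z(\theta^{-k}\omega)$ and $F^{-k}_{\theta^k\omega}z'(\theta^k\omega)$ both lie in $\Ut_\omega$. As $\PP$ is invariant, their depths divided by $k$ converge in probability to the same limits. For large $k$ and some $\omega$ they contradict Lemma \ref{lem:nested}.
\end{proof}

\subsection{The two bounds}

\begin{proposition}\label{prop:outer}
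$b\le\rho+[\beta^+]_++[-\beta^-]_+$ and $a\ge\rho-[\beta^-]_+-[-\beta^+]_+$.
\end{proposition}

\begin{proof}
Fix $n,R,N,\omega$ and $p_0\in\Yt_\omega$. Put $G_i=G_{\theta^{ni}\omega}$, $U_i=U_{\theta^{ni}\omega}$ and $p_i=F^{ni}_\omega p_0$. For each $i<N$ with $R(G_i)\le R$, choose a point of $\Ut_i$ within $\delta(G_i)$ of $p_i$ whose depths are less than $R$. Let $E_0$ consist of the preimages at time $0$ of these points and their translates. All these indices $i$ are good in the sense of Proposition \ref{prop:estimate}. By \eqref{eq:growth},
\[
\max_{E_N}D^++\max_{E_0}D^-\le6R+Nn\bigl([\beta^+]_++[-\beta^-]_+\bigr)+8S_N .
\]
The proposition and the definition of $e$ now give
\[
x(p_N)-x(p_0)\le Nn\bigl(\rho+[\beta^+]_++[-\beta^-]_+\bigr)+6R+112\,S_N .
\]
The right side does not depend on $p_0$. Take the maximum over $p_0$, divide by $Nn$, let $N\to\infty$ and use \eqref{eq:small}. The bound for $a$ is obtained in the same way.
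\end{proof}

\begin{lemma}\label{lem:inner}
Both $\varphi^+$ and $\varphi^-$ belong to $[a,b]$.
\end{lemma}

\begin{proof}
If $D^+$ is unbounded, apply Proposition \ref{prop:increment}(2) to $F^n_\omega$. If it is bounded then $\varphi^+=\rho$. Let $s(U)$ be the upper limit of $x(z)-c(z)$ as $\operatorname{dist}(z,\Xt)\to0$. It lies between $0$ and $\sup D^+$. For $F\colon U\to U'$, \eqref{eq:near} gives
\[
\min_{\Yt}u_F\le t(F)+s(U')-s(U)\le\max_{\Yt}u_F+1 .
\]
Apply this to $F^n_\omega$ and divide by $n$. Since $s(U_{\theta^n\omega})/n\to0$ in probability, $a\le\rho\le b$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:fronts} and \ref{thm:main}]
By Lemma \ref{lem:signs} there are two cases. If $\beta^+,\beta^-\ge0$, Proposition \ref{prop:outer} reads $\varphi^-\le a\le b\le\varphi^+$. If $\beta^+,\beta^-\le0$, it reads $\varphi^+\le a\le b\le\varphi^-$. In both cases $\rho$ lies between $\varphi^-$ and $\varphi^+$, and Lemma \ref{lem:inner} gives $\{a,b\}=\{\varphi^-,\varphi^+\}$. Together with Proposition \ref{prop:line}, the case in which $\Omega$ is a point is Theorem \ref{thm:fronts}.

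If $\varphi^-=\varphi^+$, the rotation intervals of the cocycle and of its inverse are $\{\rho\}$ and $\{-\rho\}$. This is (1).

Suppose that $\varphi^-<\varphi^+$, so that $\beta^+=b-\rho$ and $\beta^-=\rho-a$ are non--negative. Let $\gamma$ be a lead line of $U_\omega$ with landing point $p$ and prime end $\e$. Both depths are bounded on $\gamma\setminus\{p\}$, because $x$ and $c$ are. By Lemma \ref{lem:drift}(1) for the inverse cocycle and by \eqref{eq:depth}, $|x-c|=o(k)$ uniformly on $F^{-k}_\omega(\gamma\setminus\{p\})$. Passing to the end of $\gamma$,
\[
x(F^{-k}_\omega p)=c(F^{-k}_\omega\e)+o(k)=t(F^{-k}_\omega)+o(k)=-k\rho+o(k).
\]
So $p$ has backward rotation number $\rho$.

By Lemma \ref{lem:drift}, $D^\pm(F^k_\omega z)/k\to\beta^\pm$ for every $z$ if $\beta^\pm=0$, and for every $z$ in a non--empty open set $\{D^\pm>r\}$ if $\beta^\pm>0$. When both rates are positive these two open sets intersect, by Lemma \ref{lem:nested}. This proves (2). Statement (3) holds because inversion changes the signs of $\varphi^\pm$.
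\end{proof}

\section{Groups and invariant measures}\label{sec:corollaries}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
The rotation number of lifts of circle homeomorphisms is a homogeneous quasimorphism of defect $1$, and homogeneous quasimorphisms are homomorphisms on amenable groups \cite[Chapter 2]{calegari}. So (1) follows from Theorem \ref{thm:fronts}.

By \eqref{eq:additive}, $|\varphi^\pm(F)-t^\pm(F^n)/n|\le2/n$. By Lemma \ref{lem:root}(3) and the definition of $m^\pm$, $|t^\pm(F)-t^\pm(F')|\le\max|x\circ F-x\circ F'|$. Thus $\varphi^\pm$ is a uniform limit of continuous functions, which proves (2).

The signed length $\varphi^+-\varphi^-$ does not depend on the lift, and it changes sign under inversion. It is invariant under conjugation by any $G\colon U\to U'$. It is also invariant under the reflection, which turns $(\varphi^+,\varphi^-)$ into $(-\varphi^-,-\varphi^+)$. A homeomorphism of $\A$ that preserves $U$ lifts to an element of $\GG$, possibly composed with the reflection. So the signed length vanishes in case (3).
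\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:area}]
The skew product preserves the product of $\PP$ and area, and $D^++D^-$ is a finite measurable function on the invariant set $\{(\omega,z):z\in U_\omega\}$. In cases (2) and (3) of Theorem \ref{thm:main} this function tends to infinity, in forward or backward time, on a set of positive measure. That contradicts Poincar\'e recurrence, so $a=b=\rho$.

Apply this to the domain above $K_\omega$ and, after turning the annulus upside down, to the domain below it. As $K_\omega$ has empty interior, the closures of the two domains cover $\A$. Hence their boundaries cover $K_\omega$ and, by connectedness, have a common point. The rotation number of that point equals both prime end rotation numbers.
\end{proof}

The proof of $a=b=\rho$ applies equally to any invariant probability of the skew product that projects to $\PP$ and whose conditional measures charge every non--empty open subset of $U_\omega$.

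\end{document}
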